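\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\dv}{\Delta v}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[2]{|\!|\!|#1|\!|\!|_{#2}}

\title[Uniform convergence of a semi-Lagrangian scheme]{Convergence of a semi-Lagrangian scheme for the BGK model, uniformly in the Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

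\begin{document}

\begin{abstract}
The implicit semi-Lagrangian scheme for the BGK model is designed to work for every Knudsen number, but the known error bounds blow up as that number tends to zero. We prove an error estimate of first order in space and time whose constant is independent of the Knudsen number. It holds in any dimension, for large smooth data with polynomial decay in velocity, on every closed time interval on which the associated Euler flow is smooth. The data need not be close to a Maxwellian, and no relation between the time step and the spatial mesh is required. We also compute the leading error in the initial layer.
\end{abstract}
\maketitle
\tableofcontents

\section{{\bf Introduction}}

A rarefied gas is described by a distribution function that solves the Boltzmann equation. In computations the collision integral is often replaced by the relaxation operator of Bhatnagar, Gross and Krook \cite{BGK}:
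\begin{equation}\label{bgk}
\begin{aligned}
\partial_tf+v\cdot\nabla_xf&=\frac1\kappa\big(\cM(f)-f\big),\qquad (x,v,t)\in\bbt^d\times\bbr^d\times\bbr_+,\\
f(x,v,0)&=f_0(x,v).
\end{aligned}
\end{equation}
Here $\kappa>0$ is the Knudsen number. With $\phi(v)=(1,v,|v|^2)$, the macroscopic fields are
\[
w=\big(\rho,\ \rho U,\ \rho|U|^2+d\rho T\big)=\int\phi f\,dv,
\]
and the local Maxwellian is $\cM(f)=M(w)$, where
\[
M(w)(v)=\frac{\rho}{(2\pi T)^{d/2}}\exp\Big(-\frac{|v-U|^2}{2T}\Big).
\]
The function $M$ is defined on the open convex set $\Omega\subset\bbr^{d+2}$ of states with $\rho>0$ and $T>0$. Since $\int\phi M(w)\,dv=w$, solutions obey the conservation laws
\begin{equation}\label{cons}
\partial_tw+\nabla_x\cdot\int v\otimes\phi\,f\,dv=0 .
\end{equation}
As $\kappa\to0$ these formally become the compressible Euler equations
\begin{equation}\label{euler}
\partial_tw^E+\nabla_x\cdot\int v\otimes\phi\,M(w^E)\,dv=0,\qquad w^E(0)=\int\phi f_0\,dv .
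\end{equation}

We study the first order semi-Lagrangian scheme (see \cite{FR,GRS,RSY})
\[
f^{n+1}_{i,j}=\frac{\kappa}{\kappa+\dt}\,\widetilde f^n_{i,j}+\frac{\dt}{\kappa+\dt}\,\cM_{i,j}(\widetilde f^n),
\]
in which $\widetilde f^n$ is interpolated linearly at the feet of the characteristics. Russo, Santagati and Yun \cite{RSY} proved its convergence in a weighted $L^1$ norm, with an error $C(\dt+(\dx+\dv)/\dt)$ plus a velocity truncation term. Russo and Yun \cite{RY} passed to a weighted $L^\infty$ norm and to the ellipsoidal model. Together with Boscarino and Cho they then treated polyatomic gases \cite{BCRY2}. For the BGK model these works give the bound $C(\dt+\dv+\dx^2/\dt)$. More recently, Cho, Park and Yun \cite{CPY} proved first order convergence of an Eulerian scheme for the Vlasov--Poisson--BGK model under a CFL condition.

All these constants depend on $\kappa$. The proofs use the Lipschitz continuity of $\cM$ and Gronwall's inequality, which cost at least a factor $e^{CT_f/(\kappa+\dt)}$ at the final time $T_f$. The blow-up as $\kappa\to0$ is pointed out in \cite{BCRY2}. These estimates therefore give no information when $\kappa\le\dt$, the regime for which the relaxation term is made implicit. Estimates that are uniform in the relaxation parameter are known for simpler problems, such as linear relaxation systems \cite{HS,MH} and a nonlinear $2\times2$ system with a scalar limit \cite{FRa}. We know of none for a discretization of \eqref{bgk}.

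In this paper we prove that, if the solution of \eqref{euler} is smooth on $[0,T_f]$, then
\[
\|f^{N_t}-f(T_f)\|_{L^\infty_{q-1}}\le C\Big(\dt+\dx+\dv^m+R^{d+2-q}+\frac{e^{-c/\dv^2}+e^{-cR^2}}{\kappa+\dt}\Big)
\]
with $C$ and $c$ \emph{independent of} $\kappa\in(0,\infty)$. Here $R$ is the velocity cutoff, while $m$ and $q$ measure the smoothness and decay of $f_0$. The last term comes from the failure of the sampled Maxwellian to conserve moments exactly. It disappears for the conservative Maxwellian of Mieussens \cite{Mi}.

The main step is a stability estimate, and it rests on two devices. First, we measure errors in $L^2$ with the weight $1/X$, where
\[
X=\text{local Maxwellian}+b\,(1+|v|)^{-d-5}
\]
and $b$ is roughly of size $\kappa+\dt$. The added tail makes $X$ a supersolution of one step of the scheme. It spoils the contractivity of the linearized relaxation only by $O(b)$, and this compensates for the stiff factor $\dt/(\kappa+\dt)$. Second, we subtract the stiff nonlinear commutators from the unknown, so that only their increments over one time step have to be estimated.

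Both devices have predecessors. Caflisch \cite{Ca} combined a local Maxwellian weight with a more slowly decaying one in the Euler limit of the Boltzmann equation, by splitting the unknown. The decay of $\int g^2/X$ under positive operators is a case of the general relative entropy principle \cite{MMP}. The subtraction of commutators is in the spirit of the micro--macro decomposition \cite{LYY}.

The stability estimate also gives the bounds on the exact solution that we need, by comparison with the Euler flow. For the Boltzmann equation such limits go back to \cite{Ca,UA}. For \eqref{bgk}, Alves \cite{Al} recently obtained one by relative entropy, assuming uniform bounds on the solutions. Here the uniform bounds are proved.

Section 2 describes the scheme and Section 3 recalls the existence theory. The results are stated in Section 4. Section 5 contains the basic estimates, ending with the stability estimate. Section 6 treats consistency, and Section 7 completes the proofs.

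\section{{\bf Description of the numerical scheme}}

The nodes are $t^n=n\dt$ for $0\le n\le N_t$, $x_i=i\dx$ for $i\in(\bbz/N_x\bbz)^d$, and $v_j=j\dv$ for $j\in\{-N_v,\dots,N_v\}^d$. Here $N_t\dt=T_f$, $N_x\dx=1$ and $N_v\dv=R$. We always assume $\dt,\dx,\dv\le1\le R$, and we write
\[
\theta=\frac{\kappa}{\kappa+\dt},\qquad \av{g}=\sum_jg(v_j)\,\dv^d .
\]
Let $\widetilde f^n_{i,j}$ be the value at $x_i-v_j\dt$ of the piecewise multilinear interpolant of $(f^n_{i,j})_i$. The scheme is
\begin{equation}\label{scheme}
f^{n+1}_{i,j}=\theta\widetilde f^n_{i,j}+(1-\theta)\,M\big(\av{\phi\widetilde f^n_i}\big)(v_j),\qquad f^0_{i,j}=f_0(x_i,v_j).
\end{equation}
For $d=1$ this is the scheme of \cite{RSY}.

The \emph{conservative scheme} is obtained by replacing $M(w)$ in \eqref{scheme} with the function $M_*(w)$ of the form $\exp(\xi\cdot\phi)$, $\xi\in\bbr^{d+2}$, that satisfies $\av{\phi M_*(w)}=w$; see \cite{Mi,BCRY1}. Its nodal values are unique, because $\av{(e^p-e^{p'})(p-p')}=0$ forces $p=p'$ at the nodes.

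\subsection{{\bf Extension of the scheme}}
As in \cite{RSY}, we regard the numerical solution as a function on the whole phase space, but we use a different extension. For $v\in\bbr^d$, let $y$ run over the vertices of a cell of the lattice $\dx\,\bbz^d$ that contains $v\dt$. Let $\pi_v(y)\ge0$ be the multilinear interpolation weights of the point $v\dt$, so that $\sum_y\pi_v(y)=1$. Put
\[
Sg(x,v)=\sum_y\pi_v(y)\,g(x-y,v),
\]
and define functions on $\bbt^d\times\bbr^d$ by
\begin{equation}\label{ext}
f^{n+1}=\theta Sf^n+(1-\theta)M\big(\av{\phi Sf^n}\big),\qquad f^0=f_0 .
\end{equation}
The operator $S$ commutes with derivatives in $x$.

\subsection{{\bf Consistency}}
\begin{lemma}\label{L:S}
As long as \eqref{ext} is defined, $f^n(x_i,v_j)=f^n_{i,j}$. Moreover, $\sum_y\pi_v(y)y=v\dt$, every vertex satisfies $|y|\le|v|\dt+\sqrt d\,\dx$, and
\[
\sum_y\pi_v(y)|y|\le\sqrt d\,|v|\dt,\qquad \sum_y\pi_v(y)|y-v\dt|^2\le\sqrt d\,|v|\dt\,\dx .
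\]
\end{lemma}
\begin{proof}
The points $x_i-y$ are nodes, so $Sf^n(x_i,v_j)=\widetilde f^n_{i,j}$ by induction. The weights are products of one-dimensional weights, so it suffices to check the rest for $d=1$. There $y$ has mean $v\dt$, and the vertices with positive weight satisfy $yv\ge0$. Hence $|y|$ has mean $|v|\dt$. If $a$ is the fractional part of $|v|\dt/\dx$, the variance is $a(1-a)\dx^2\le|v|\dt\,\dx$.
\end{proof}

\subsection{{\bf Notation}}
\begin{itemize}
\item $\|\cdot\|_\ell$ is the norm of $H^\ell(\bbt^d)$, and $\partial^\alpha=\partial^\alpha_x$. We set
\begin{gather*}
\|g\|_{\ell,p}=\sup_{v}(1+|v|)^p\|g(\cdot,v)\|_\ell,\qquad N_p(g)=\sup_{x,v}(1+|v|)^p|g|,\\
\|g\|_{L^\infty_p}=\max_{i,j}(1+|v_j|)^p|g(x_i,v_j)| .
\end{gather*}
\item $D=\partial_t+v\cdot\nabla_x$ and $\cT_tg(x,v)=g(x-vt,v)$.
\item For a sequence $\sigma^1,\dots,\sigma^{N_t}$ in $H^\ell$,
\[
[\sigma]_\ell=\max_n\|\sigma^n\|_\ell+(1-\theta)\sum_n\|\sigma^n\|_\ell .
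\]
For sequences of numbers, $[\,\cdot\,]$ is defined in the same way.
\item $M^{(l)}$ is the $l$-th derivative of $M$ in $w$. For $K\subset\Omega$, $K_r$ is the closed $r$-neighborhood of $K$.
\item Constants $C$ and $c$ never depend on $\kappa$ or on the mesh.
\end{itemize}
Neither $S$ nor $\cT_t$ increases $\|g(\cdot,v)\|_\ell$. By Lemma \ref{L:S} and Taylor's formula,
\begin{equation}\label{shift}
\begin{aligned}
\|Sg-g\|_{\ell-1,p-1}&\le C\dt\,\|g\|_{\ell,p},\\
\|\cT_tg-g\|_{\ell-1,p-1}&\le Ct\,\|g\|_{\ell,p},\\
\|Sg-\cT_{\dt}g\|_{\ell-2,p-1}&\le C\dt\,\dx\,\|g\|_{\ell,p}.
\end{aligned}
\end{equation}
The factor $\dt$ in the last bound is the enhanced interpolation estimate used for the Vlasov--Poisson system in \cite{CDM}.

\section{{\bf Existence and uniqueness of smooth solutions}}

Fix an integer $m\ge1$ and a number $q>d+4$, and put
\[
k=\lfloor d/2\rfloor+2,\qquad s=k+m+1 .
\]
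Throughout, $f_0\in C^{s+2}(\bbt^d\times\bbr^d)$ is nonnegative and satisfies
\begin{equation}\label{H}
\sum_{|\alpha|+|\beta|\le s+2}N_q(\partial_x^\alpha\partial_v^\beta f_0)<\infty,\qquad
\inf_{x,\ t\ge0}\int f_0(x-vt,v)\,dv=c_0>0 .
\end{equation}
We write $h_0=f_0-\cM(f_0)$, so that $\int\phi h_0\,dv=0$. We use two known results.

\begin{theorem}[\cite{PP}]\label{T:PP}
Every $g\ge0$ with $N_q(g)<\infty$ and positive density satisfies
\begin{equation}\label{PP}
N_q(\cM(g))\le C_qN_q(g),\qquad \rho_g\le C\,N_0(g)\,T_g^{d/2}.
\end{equation}
Under \eqref{H}, for each $\kappa>0$ there is a unique global solution $f\ge0$ of
\begin{equation}\label{mild}
f(t)=e^{-t/\kappa}\cT_tf_0+\frac1\kappa\int_0^te^{-(t-\tau)/\kappa}\,\cT_{t-\tau}M(w(\tau))\,d\tau,\qquad w=\int\phi f\,dv,
\end{equation}
such that $N_q(f(t))$, $1/\rho$ and $1/T$ are bounded on bounded time intervals.
\end{theorem}

\begin{theorem}[\cite{Ka,Ma}]\label{T:E}
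Under \eqref{H}, the system \eqref{euler} has a unique maximal solution $w^E\in C([0,T_E);H^{s+2})\cap C^1([0,T_E);H^{s+1})$ with values in $\Omega$, where $0<T_E\le\infty$.
\end{theorem}

\section{{\bf Main result}}

Let
\[
\lambda_n=\theta^n-e^{-t^n/\kappa}.
\]
We shall see in Lemma \ref{L:lambda} that $0\le\lambda_n\le6/n$ for all $\kappa$ and $\dt$.

\begin{theorem}\label{T:main}
Let $f_0$ satisfy \eqref{H}. Assume one of the following:
\begin{enumerate}
\item[(I)] $0<T_f<T_E$ and $\kappa_0=0$;
\item[(II)] $T_f>0$ is arbitrary and $\kappa_0>0$.
\end{enumerate}
Then there are $C,c,\varepsilon_0>0$, depending only on $d,m,q,f_0,T_f,\kappa_0$, with the following property. For every $\kappa>\kappa_0$ and every mesh such that
\begin{equation}\label{E}
\cE:=\dt+\dx+\dv^m+R^{d+2-q}+\frac{e^{-c/\dv^2}+e^{-cR^2}}{\kappa+\dt}\le\varepsilon_0,
\end{equation}
the scheme \eqref{scheme} is well defined, and for $1\le n\le N_t$,
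\begin{align}
\max_i\big|\av{\phi f^n_i}-w(x_i,t^n)\big|&\le C\cE,\label{m1}\\
\big\|f^n-f(t^n)-\lambda_n\cT_{t^n}h_0\big\|_{L^\infty_{q-1}}&\le C\cE .\label{m2}
\end{align}
In particular,
\begin{equation}\label{m3}
\|f^{N_t}-f(T_f)\|_{L^\infty_{q-1}}\le C\cE .
\end{equation}
In case {\rm(I)} we also have
\begin{equation}\label{m4}
\max_i\big|\av{\phi f^n_i}-w^E(x_i,t^n)\big|\le C(\kappa+\cE).
\end{equation}
\end{theorem}

\begin{theorem}\label{T:cons}
For the conservative scheme, Theorem \ref{T:main} holds with
\[
\cE=\dt+\dx+\dv^m+R^{d+2-q}.
\]
\end{theorem}

\begin{remark}
1. The last term in \eqref{E} is at most $2\dt$, for every $\kappa$, once $R^2$ and $\dv^{-2}$ exceed $2c^{-1}\log(1/\dt)$.

2. The quotients $\dv/\dt$, $\dx/\dt$ and $\dx^2/\dt$ of \cite{RSY,RY,BCRY2} do not appear, and $\dv$ is replaced by $\dv^m$. The estimate is thus sharper than the earlier ones for fixed $\kappa$ as well.

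3. If $f_0$ is a local Maxwellian, \eqref{m2} bounds the error by $C\cE$ at every step. Otherwise the term $\lambda_n\cT_{t^n}h_0$ cannot be dropped, since $\kappa=\dt$ gives $\lambda_1=\frac12-\frac1e$. By \eqref{m1}, this initial layer error does not reduce the accuracy of the macroscopic fields.

4. Since $q-1>d+2$, our norm dominates the discrete $L^1$ norm with weight $(1+|v|)^2$ used in \cite{RSY}. In the arXiv version of \cite{RSY} the truncation error is stated as $(1+R)^{-q-1}$. The correct order in that norm is $R^{d+2-q}$: for $f_0=(1+|v|^2)^{-q/2}$, the bound $f(t)\ge e^{-t/\kappa}f_0$ shows that the discarded velocities already contribute this much.

5. Problems with fewer space than velocity dimensions are included, by taking $f_0$ independent of some coordinates of $x$.

6. We assume more smoothness and decay of $f_0$ than \cite{RSY} does. We claim no uniformity as $\kappa\to0$ beyond the time $T_E$, and we do not treat higher order schemes or the ellipsoidal model.
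\end{remark}

\section{{\bf Basic estimates}}

Apart from Lemma \ref{L:quad}, this section covers two settings at once. The \emph{discrete setting} is that of Section 2. In the \emph{continuous setting}, $\av{g}=\int g\,dv$, $S=\cT_{\dt}$ (so $\pi_v$ is the unit mass at $v\dt$), and $\dx$ and the number $\eta$ below are set equal to $0$. We fix a compact convex set $K\subset\Omega$.

We use the standard Moser inequalities \cite[Chapter 2]{Ma}. Let $\ell>d/2$ be an integer. Then
\begin{equation}\label{prod}
\|\partial^{\beta_1}u_1\cdots\partial^{\beta_l}u_l\|_0\le C\|u_1\|_\ell\cdots\|u_l\|_\ell\qquad\text{if }|\beta_1|+\dots+|\beta_l|\le\ell .
\end{equation}
If $u$ and $\bar u$ take values in a compact convex set near which $\Phi$ is smooth, then
\begin{equation}\label{comp}
\begin{aligned}
\|\Phi(u)\|_\ell&\le C|\Phi|_{C^\ell}(1+\|u\|_\ell),\\
\|\Phi(u)-\Phi(\bar u)\|_\ell&\le C|\Phi|_{C^{\ell+1}}(1+\|u\|_\ell+\|\bar u\|_\ell)\|u-\bar u\|_\ell,
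\end{aligned}
\end{equation}
where the norms of $\Phi$ are taken on that set.

\begin{lemma}\label{L:M}
There are $r,c>0$ such that $K_r\subset\Omega$ and the following hold for $w,w'\in K_r$ and all $l,\beta$, with $C$ depending on $l$ and $\beta$.
\begin{enumerate}
\item[(M1)] $|\partial_v^\beta M^{(l)}(w)|\le Ce^{-c|v|^2}$.
\item[(M2)] $|M^{(l)}(w')|\le CM(w)^{3/4}$ if $|w-w'|\le r$.
\item[(M3)] $M'(w)z=M(w)\,\phi\cdot A(w)^{-1}z$, with a symmetric matrix $A(w)\ge c\,\mathrm{Id}$.
\item[(M4)] With $\cQ(w)=\av{\phi M(w)}-w$ and $\eta=e^{-c/\dv^2}+e^{-cR^2}$,
\[
|\cQ^{(l)}(w)|+|\av{\phi\otimes\phi\,M(w)}-A(w)|\le C\eta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M(w)=\exp(\Lambda(w)\cdot\phi)$ with $\Lambda$ smooth on $\Omega$. Every derivative of $M$ is $M$ times a polynomial in $v$ whose coefficients are smooth in $w$. This gives (M1). It also gives (M2) for small $r$, because
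\[
M(w')\le M(w)^{3/4}\cdot M(w)^{1/4}e^{Cr(1+|v|^2)} .
\]
Put $A=\int\phi\otimes\phi\,M\,dv$, which is positive definite. Differentiating $\int\phi M(w)\,dv=w$ gives $A\Lambda'=\mathrm{Id}$, hence (M3).

The quantities in (M4) are quadrature errors for polynomials times $M(w)$. These functions and their Fourier transforms have Gaussian bounds, uniformly on $K_r$. By Poisson summation, the sum over the full lattice $\dv\,\bbz^d$ differs from the integral by at most $Ce^{-c/\dv^2}$. The omitted nodes contribute at most $Ce^{-cR^2}$, after $c$ is decreased.
\end{proof}

\begin{lemma}\label{L:quad}
In the discrete setting,
\[
\Big\|\av{\phi g}-\int\phi g\,dv\Big\|_k\le C(\dv^m+R^{d+2-q})\sum_{|\beta|\le m}\|\partial_v^\beta g\|_{k,q}.
\]
\end{lemma}
\begin{proof}
Normalize the sum on the right to be $1$. Then $G=\phi g$ satisfies $\|\partial_v^\beta G(\cdot,v)\|_k\le C(1+|v|)^{2-q}$ for $|\beta|\le m$. The omitted nodes contribute at most $CR^{d+2-q}$. In one variable, the Euler--Maclaurin formula bounds the difference between the full lattice sum and the integral by $C\dv^m\int\|\partial_v^mG\|_k\,dv$. Apply this to one coordinate at a time. The resulting mixed sums and integrals of $(1+|v|)^{2-q}$ are bounded, since $q-2>d$ and $\dv\le1$.
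\end{proof}

For a positive function $X(x,v)$ we define
\[
\tn{g}{X}^2=\int_{\bbt^d}\av{g^2/X}\,dx,\qquad\text{and we put}\quad \omega(v)=(1+|v|)^{-d-5}.
\]
Note that $\av{|\phi|^2\omega}\le C$. The next lemma estimates the two halves of a linearized time step.

\begin{lemma}\label{L:lin}
{\rm(a)} If $SX\le Y$, then $\tn{Sg}{Y}\le\tn{g}{X}$.

{\rm(b)} Let $W:\bbt^d\to K_r$, $b\ge0$, $Y=M(W)+b\omega$ and $Pg=M'(W)\av{\phi g}$. Then
\[
\tn{\theta g+(1-\theta)Pg}{\theta Y+(1-\theta)M(W)}\le\big\{1+C(1-\theta)(b+\eta)\big\}\tn{g}{Y}.
\]
\end{lemma}
\begin{proof}
(a) By the Cauchy--Schwarz inequality, $(Sg)^2\le S(g^2/X)\,SX$. Divide by $Y$ and use the fact that $S$ preserves integrals in $x$.

(b) Fix $x$ and write $M=M(W)$. Put $\xi=A^{-1}\av{\phi g}$, $p=\xi\cdot\phi$ and $a=\xi\cdot A\xi$. By (M3) we have $Pg=Mp$, $a=\av{pg}$ and $|\xi|^2\le Ca$. By (M4),
\[
\av{p^2M}\le(1+C\eta)a,\qquad \av{p^2Y}\le(1+C\eta+Cb)a .
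\]
Since $a^2\le\av{g^2/Y}\av{p^2Y}$, we get $a\le(1+C\eta+Cb)\av{g^2/Y}$. As $\eta\le2$, it follows that
\[
\av{(Pg)^2/M}=\av{p^2M}\le\{1+C(b+\eta)\}\av{g^2/Y}.
\]
Finally, the function $(g,Y)\mapsto g^2/Y$ is convex, so
\[
\frac{(\theta g+(1-\theta)Pg)^2}{\theta Y+(1-\theta)M}\le\theta\frac{g^2}Y+(1-\theta)\frac{(Pg)^2}M .
\]
Integration in $v$ and $x$ gives the claim.
\end{proof}

The nonlinear terms will be collected in the commutators
\[
\cC_\alpha[w,z]=\partial^\alpha\{M(w+z)-M(w)\}-M'(w+z)\,\partial^\alpha z .
\]
They vanish for $z=0$. They contain no top order derivative of $z$, which explains the index $\ell-1$ in the next lemma.

\begin{lemma}\label{L:comm}
Let $\ell>d/2+1$ be an integer and $|\alpha|\le\ell$. Suppose that $w,z,\bar w,\bar z$ have $H^\ell$ norms at most $L$, and that $w$, $w+z$, $\bar w$, $\bar w+\bar z$ take values in $K_r$. Let $\Gamma(x,v)$ be the maximum of $|M^{(l)}(w')(v)|$ over $l\le\ell+2$ and over $w'$ in the convex hull of these four values at $x$. Then
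\[
\big|\cC_\alpha[w,z]-\cC_\alpha[\bar w,\bar z]\big|(x,v)\le B(x)\,\Gamma(x,v),
\]
where $B$ does not depend on $v$ and
\[
\|B\|_0\le C_L\big\{\|z-\bar z\|_{\ell-1}+(\|z\|_\ell+\|\bar z\|_\ell)\|w-\bar w\|_\ell\big\}.
\]
\end{lemma}
\begin{proof}
Expand $\partial^\alpha M(w+z)$ and $\partial^\alpha M(w)$ by the chain rule. Pair the terms in which all derivatives fall on $w$, using
\[
M^{(l)}(w+z)-M^{(l)}(w)=\int_0^1M^{(l+1)}(w+\tau z)\,z\,d\tau .
\]
For $|\alpha|=\ell$, the only term with $\ell$ derivatives on one factor $z$ is $M'(w+z)\partial^\alpha z$, and it has been subtracted. So $\cC_\alpha[w,z]$ is a finite linear combination of terms
\[
M^{(l)}(w+\tau z)\big[\partial^{\beta_1}u_1,\dots,\partial^{\beta_l}u_l\big],\qquad 1\le l\le\ell+1,
\]
with $\tau=1$ or integrated over $\tau\in[0,1]$. In each term $u_i\in\{w,z\}$, at least one $u_i$ equals $z$, $\sum|\beta_i|\le\ell$, and $|\beta_i|\le\ell-1$ whenever $u_i=z$.

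Differentiate such a term along the segment $(w_\mu,z_\mu)$, $0\le\mu\le1$, from $(\bar w,\bar z)$ to $(w,z)$. The point $w_\mu+\tau z_\mu$ stays in the convex hull. Each resulting term is therefore bounded by $\Gamma$ times a product of derivatives of total order at most $\ell$. There are two kinds of products.

(i) The product contains a factor $\partial^\beta(w-\bar w)$ and a factor $\partial^{\beta'}z_\mu$. By \eqref{prod}, its $L^2$ norm is at most $C_L\|z_\mu\|_\ell\|w-\bar w\|_\ell$.

(ii) The product contains a factor $\partial^\beta(z-\bar z)$ with $|\beta|\le\ell-1$. If the total order is $\ell$, some other factor carries a derivative, and we view it as a derivative of $\nabla w_\mu$ or $\nabla z_\mu$. Then \eqref{prod} applies with $\ell-1>d/2$ in place of $\ell$, and gives $C_L\|z-\bar z\|_{\ell-1}$.

Let $B$ be the sum of the absolute values of these products, with their coefficients, integrated in $\mu$ and $\tau$.
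\end{proof}

We now come to the stability estimate. Its proof uses no property of $M$ other than positivity and (M1)--(M4).

\begin{proposition}\label{P:stab}
Let $\ell>d/2+1$ be an integer and $L>0$. There are $C_*,\delta_0>0$, depending only on $d,\ell,K,L,T_f$, with the following property. Let $\kappa>0$, and assume that
\[
\dt+\dx+\eta\le\delta_0,\qquad \eta\le\kappa+\dt,\qquad [\sigma]_\ell\le\delta_0 .
\]
Let $w^0,\dots,w^{N_t}:\bbt^d\to K$ satisfy
\[
\|w^n\|_{\ell+1}\le L,\qquad \|w^{n+1}-w^n\|_\ell\le L\dt .
\]
Then the recursion starting from $e^0=0$,
\begin{equation}\label{rec}
\begin{aligned}
\zeta^{n+1}&=\av{\phi Se^n}+\sigma^{n+1},\\
e^{n+1}&=\theta Se^n+(1-\theta)\{M(w^{n+1}+\zeta^{n+1})-M(w^{n+1})\},
\end{aligned}
\end{equation}
is well defined, $w^n+\zeta^n$ takes values in $K_r$, and
\[
\|\zeta^n\|_\ell+\sup_ve^{c|v|^2}\|e^n(\cdot,v)\|_\ell\le C_*[\sigma]_\ell\qquad(1\le n\le N_t).
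\]
\end{proposition}

\begin{proof}
Put $\delta=[\sigma]_\ell$, $z^0=\sigma^0=\zeta^0=0$, and
\begin{gather*}
z^{n+1}=\av{\phi Se^n},\qquad W^n=w^n+z^n,\qquad M^n=M(W^n),\\
Z_n=\max_{j\le n}\big(\|z^j\|_\ell+\|\sigma^j\|_\ell\big),\qquad \varsigma_n=(1-\theta)\|\sigma^n\|_\ell .
\end{gather*}
The hypotheses give $\sum_n\varsigma_n\le\delta$ and $(1-\theta)\eta\le\dt$.

We argue by induction. Suppose that $Z_p\le\delta_1$ for some $p<N_t$, which is true for $p=0$. The numbers $\delta_0\le\delta_1\le1$ will be chosen small, and the constants $C$ below do not depend on them or on $p$. Unless stated otherwise, $0\le n\le p$.

\medskip\noindent{\it Step 1: Preliminary bounds.}
For small $\delta_1$, the function $w^n+\zeta^n$ takes values in $K_r$. The second line of \eqref{rec} is a convex combination, so (M1) and \eqref{comp} give
\begin{equation}\label{crude}
\|e^n(\cdot,v)\|_\ell\le Ce^{-c|v|^2}Z_n,\qquad\text{and hence}\quad \|z^{n+1}\|_\ell\le CZ_n .
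\end{equation}
We fix $\delta_1$ so small that, for all $n\le p+1$,
\begin{equation}\label{small}
\|z^n\|_\ell+\|\sigma^n\|_\ell\le1,\qquad \|z^n\|_{L^\infty}+\|\sigma^n\|_{L^\infty}\le r/4 .
\end{equation}
In particular $e^{p+1}$ is defined. Taking moments in \eqref{rec}, we find
\[
\av{\phi e^n}=z^n+(1-\theta)\sigma^n+(1-\theta)\{\cQ(w^n+\zeta^n)-\cQ(w^n)\}.
\]
By (M4) and \eqref{comp},
\begin{equation}\label{mom}
\|\av{\phi e^n}-z^n\|_\ell\le C\varsigma_n+C(1-\theta)\eta\|z^n\|_\ell\qquad(n\le p+1).
\end{equation}
Since $z^{n+1}=\av{\phi(Se^n-e^n)}+\av{\phi e^n}$, the bounds \eqref{shift}, \eqref{crude} and \eqref{mom} yield
\begin{equation}\label{incr}
\|z^{n+1}-z^n\|_{\ell-1}\le C(\dt\,Z_n+\varsigma_n).
\end{equation}

\medskip\noindent{\it Step 2: The weights.}
Let $a_n=\dt+\varsigma_n$. Since $\ell-1>d/2$, \eqref{small} and \eqref{incr} give $\|\nabla W^n\|_{L^\infty}\le C$ and $\|W^{n+1}-W^n\|_{L^\infty}\le Ca_n$. By (M1) and Lemma \ref{L:S}, there is $C_1\ge1$ such that
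\[
|SM^n-M^{n+1}|\le C(|v|\dt+a_n)e^{-c|v|^2}\le C_1a_n\,\omega .
\]
Define $b_{-1}=0$, $b_n=\theta b_{n-1}+C_1a_n$, and
\[
X^n=M^n+\theta b_{n-1}\omega\quad(n\le p+1),\qquad Y^n=M^{n+1}+b_n\omega .
\]
Since $S\omega=\omega$, these weights satisfy
\begin{equation}\label{super}
SX^n\le Y^n,\qquad X^{n+1}=\theta Y^n+(1-\theta)M^{n+1}.
\end{equation}
We have $b_n=C_1\sum_{j\le n}\theta^{n-j}a_j$ and $\sum_ja_j\le T_f+1$. Therefore
\begin{equation}\label{b}
\dt\le b_n\le C,\qquad (1-\theta)\sum_{n\le p}b_n\le C .
\end{equation}

\medskip\noindent{\it Step 3: The corrected unknown.}
Fix $|\alpha|\le\ell$. Put
\[
\cC^n=\cC_\alpha[w^n,z^n],\qquad G^n_\alpha=\partial^\alpha e^n-\cC^n,
\]
so that $G^0_\alpha=0$. Let $Pg=M'(W^{n+1})\av{\phi g}$ and $\mathcal L=\theta\,\mathrm{Id}+(1-\theta)P$. By the definitions of $z^{n+1}$ and $\cC_\alpha$,
\[
\partial^\alpha\{M(W^{n+1})-M(w^{n+1})\}=PS\partial^\alpha e^n+\cC^{n+1}.
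\]
Hence \eqref{rec} gives
\[
\partial^\alpha e^{n+1}=\mathcal LS\partial^\alpha e^n+(1-\theta)\cC^{n+1}+(1-\theta)\partial^\alpha F,
\]
where $F=M(W^{n+1}+\sigma^{n+1})-M(W^{n+1})$. Subtracting $\cC^{n+1}$, we obtain
\begin{equation}\label{G}
G^{n+1}_\alpha=\mathcal L\big\{SG^n_\alpha+S\cC^n-\cC^{n+1}\big\}+(1-\theta)P\cC^{n+1}+(1-\theta)\partial^\alpha F .
\end{equation}

We first estimate the last two terms. From $\av{\phi M(w)}=w+\cQ(w)$ we get
\[
\av{\phi\cC^{n+1}}=\partial^\alpha\{\cQ(W^{n+1})-\cQ(w^{n+1})\}-\cQ'(W^{n+1})\partial^\alpha z^{n+1},
\]
and so
\begin{equation}\label{micro}
\|\av{\phi\cC^{n+1}}\|_0\le C\eta\|z^{n+1}\|_\ell .
\end{equation}
Next,
\[
\partial^\alpha F=M'(W^{n+1}+\sigma^{n+1})\partial^\alpha\sigma^{n+1}+\cC_\alpha[W^{n+1},\sigma^{n+1}].
\]
Apply Lemma \ref{L:comm} to the pairs $(W^{n+1},\sigma^{n+1})$ and $(W^{n+1},0)$. With (M2) it gives $|\partial^\alpha F|\le B\,(M^{n+1})^{3/4}$, where $\|B\|_0\le C\|\sigma^{n+1}\|_\ell$. Since $X^{n+1}\ge M^{n+1}$, we conclude from (M2), \eqref{crude} and \eqref{micro} that
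\begin{equation}\label{src}
(1-\theta)\tn{P\cC^{n+1}+\partial^\alpha F}{X^{n+1}}\le C(\dt\,Z_n+\varsigma_{n+1}).
\end{equation}

\medskip\noindent{\it Step 4: The increment of the commutator.}
We claim that
\begin{equation}\label{key}
\tn{S\cC^n-\cC^{n+1}}{Y^n}\le C(\dt\,Z_n+\varsigma_n).
\end{equation}
Fix $v$ and a vertex $y$ of $\pi_v$. Apply Lemma \ref{L:comm} to the pairs $(w^n,z^n)(\cdot-y)$ and $(w^{n+1},z^{n+1})$. We have $\|w^n(\cdot-y)-w^{n+1}\|_\ell\le C(|y|+\dt)$. Together with \eqref{crude} and \eqref{incr}, this gives
\begin{gather*}
|\cC^n(x-y,v)-\cC^{n+1}(x,v)|\le B_y(x)\,\Gamma_y(x,v),\\
\|B_y\|_0\le C\{(|y|+\dt)Z_n+\varsigma_n\}.
\end{gather*}
To bound $\Gamma_y$ we distinguish two cases.

Case 1: $|v|\le\dt^{-1/2}$. Then $|y|\le\dt^{1/2}+\sqrt d\,\dx$. By \eqref{small}, the four states $w^n(x-y)$, $W^n(x-y)$, $w^{n+1}(x)$, $W^{n+1}(x)$ lie within $r/2+C(|y|+\dt)$ of $W^{n+1}(x)$. This distance is at most $r$ if $\delta_0$ is small. So (M2) gives $\Gamma_y^2/Y^n\le C(M^{n+1})^{1/2}$.

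Case 2: $|v|>\dt^{-1/2}$. Then $Y^n\ge\dt\,\omega\ge|v|^{-2}\omega$ by \eqref{b}, while $\Gamma_y\le Ce^{-c|v|^2}$ by (M1).

In both cases $\Gamma_y^2/Y^n\le Ce^{-c|v|^2/2}$. We average over $y$ with the weights $\pi_v(y)$, using Minkowski's inequality and Lemma \ref{L:S}:
\[
\Big(\int\frac{|S\cC^n-\cC^{n+1}|^2}{Y^n}\,dx\Big)^{1/2}\le Ce^{-c|v|^2/4}\{(1+|v|)\dt\,Z_n+\varsigma_n\}.
\]
Squaring and applying $\av{\cdot}$ proves \eqref{key}.

\medskip\noindent{\it Step 5: Closing the induction.}
Let $E_n=\sum_{|\alpha|\le\ell}\tn{G^n_\alpha}{X^n}$. By \eqref{super}, both parts of Lemma \ref{L:lin} apply to \eqref{G}. With \eqref{src} and \eqref{key} they give
\[
E_{n+1}\le\big\{1+C(1-\theta)b_n+C\dt\big\}\big\{E_n+C(\dt\,Z_n+\varsigma_n+\varsigma_{n+1})\big\}.
\]
By \eqref{b}, the product of the first factors over $n\le p$ is bounded. Since $E_0=0$,
\[
E_{n+1}\le C\delta+C\dt\sum_{j\le n}Z_j .
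\]
We have $X^{n+1}\le C\omega$, so $\|\av{\phi G^{n+1}_\alpha}\|_0\le CE_{n+1}$ by the Cauchy--Schwarz inequality. Now \eqref{mom} and \eqref{micro} show that
\[
\|z^{n+1}\|_\ell\le CE_{n+1}+C\delta+C\eta\|z^{n+1}\|_\ell .
\]
For small $\delta_0$ the last term is absorbed, and we arrive at
\[
Z_{n+1}\le C\delta+C\dt\sum_{j\le n}Z_j\qquad(0\le n\le p).
\]
The discrete Gronwall inequality gives $Z_{p+1}\le C_2\delta$. If $\delta_0\le\delta_1/C_2$, then $Z_{p+1}\le\delta_1$ and the induction continues. Thus $Z_{N_t}\le C_2\delta$. The bound on $e^n$ follows as in \eqref{crude}.
\end{proof}

\section{{\bf Consistent form}}

In this section we work in the discrete setting and assume that the exact solution satisfies
\begin{equation}\label{reg}
w\in C([0,T_f];H^s),\qquad w(x,t)\in K,\qquad \|w(t)\|_s\le L .
\end{equation}
Constants may depend on $f_0$, $K$, $L$ and $T_f$. Section 7 shows that $K$ and $L$ can be chosen independent of $\kappa$.

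We abbreviate $\cM(t)=M(w(t))$. Since $D(f-\cM)=-(f-\cM)/\kappa-D\cM$, we have
\begin{equation}\label{decomp}
f(t)=\cM(t)+e^{-t/\kappa}\cT_th_0-J(t),\qquad J(t)=\int_0^te^{-(t-\tau)/\kappa}\cT_{t-\tau}D\cM(\tau)\,d\tau .
\end{equation}
Let $u=\cM-J$ be the solution with its initial layer removed. From $DJ=D\cM-J/\kappa$ we get $Du=J/\kappa$.

\begin{lemma}\label{L:time}
For $0\le t\le T_f$ and $|\beta|\le m$,
\[
\|f(t)\|_{s,q}+\|\partial_tw(t)\|_{s-1}\le C,\qquad \|\partial_v^\beta J(t)\|_{s-1-|\beta|,q}\le C\min(\kappa,1).
\]
Moreover,
\[
\int_0^{T_f}\|D^2u(t)\|_{k,q}\,dt\le C .
\]
\end{lemma}
\begin{proof}
By (M1) and \eqref{comp}, $\|\cM\|_{s,q}\le C$. Formula \eqref{mild} is a convex combination, so $\|f\|_{s,q}\le C$. Then \eqref{cons} gives $\|\partial_tw\|_{s-1}\le C$. Consequently $\|\partial_v^\beta D\cM\|_{s-1,q}\le C$. The bound on $J$ follows from this and from the identity $\nabla_v\cT_t=\cT_t(\nabla_v-t\nabla_x)$.

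Let $\chi(t)=1+\kappa^{-1}e^{-t/\kappa}$, whose integral over $[0,T_f]$ is at most $T_f+1$. By \eqref{decomp}, $Df=(\cM-f)/\kappa$ satisfies $\|Df\|_{s-1,q}\le C\chi$. Hence $\|\partial_tf\|_{s-1,q-1}\le C\chi$. Differentiating \eqref{cons} in time and using $q>d+4$, we get $\|\partial_t^2w\|_{s-2}\le C\chi$. As $s-2\ge k$, the chain rule gives $\|D^2\cM\|_{k,q}\le C\chi$. Finally,
\[
D^2u(t)=\frac1\kappa e^{-t/\kappa}\cT_tD\cM(0)+\frac1\kappa\int_0^te^{-(t-\tau)/\kappa}\cT_{t-\tau}D^2\cM(\tau)\,d\tau,
\]
and the kernel $\kappa^{-1}e^{-t/\kappa}$ has integral at most $1$.
\end{proof}

\begin{lemma}\label{L:lambda}
For $n\ge1$ we have $0\le n\lambda_n/\theta\le6$, and $[\,n\lambda_n/\theta\,]\le12$.
\end{lemma}
\begin{proof}
Let $\tau=\dt/\kappa$, so that $\theta=1/(1+\tau)\ge e^{-\tau}$. Then
\[
0\le\lambda_n\le n\theta^n\{1-(1+\tau)e^{-\tau}\}\le n\theta^n\min(1,\tau^2/2)\le3n\theta^n(1-\theta)^2 .
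\]
Thus $n\lambda_n/\theta\le3n^2\theta^{n-1}(1-\theta)^2$. It remains to note that
\[
\frac{n^2}2\theta^{n-1}\le\sum_{j\ge1}j\theta^{j-1}=\frac1{(1-\theta)^2},\qquad \sum_{n\ge1}n^2\theta^{n-1}=\frac{1+\theta}{(1-\theta)^3}. \qedhere
\]
\end{proof}

We now insert the exact Maxwellians into the scheme. Define
\begin{equation}\label{g}
\begin{gathered}
g^0=f_0,\qquad g^{n+1}=\theta Sg^n+(1-\theta)\cM(t^{n+1}),\\
\sigma^{n+1}=\av{\phi Sg^n}-w(t^{n+1}).
\end{gathered}
\end{equation}
The sequence $g^n$ solves \eqref{ext} up to the purely macroscopic remainder $\sigma^n$.

\begin{proposition}\label{P:cons}
Let $\cE_0=\dt+\dx+\dv^m+R^{d+2-q}$ and $\cQ^n=\cQ(w(t^n))$. Then
\begin{gather*}
\max_n\big\|g^n-f(t^n)-\lambda_n\cT_{t^n}h_0\big\|_{k,q-1}+[\sigma-\cQ]_k\le C\cE_0,\\
[\cQ]_k\le C\eta+\frac{C\eta}{\kappa+\dt}.
\end{gather*}
\end{proposition}
\begin{proof}
The last bound follows from (M4), because $(1-\theta)N_t=T_f/(\kappa+\dt)$. For the rest, put
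\begin{align*}
\widehat f^n&=f(t^n)+\lambda_n\cT_{t^n}h_0=u(t^n)+\theta^n\cT_{t^n}h_0,\\
\widehat h^n&=\theta^{n-1}\cT_{t^n}h_0-\theta^{-1}J(t^n).
\end{align*}
Then $\widehat f^n=\cM(t^n)+\theta\widehat h^n$. Taylor's formula along the characteristics gives
\[
\cT_{\dt}u(t^n)=(u-\dt\,Du)(t^{n+1})+\int_{t^n}^{t^{n+1}}(\tau-t^n)\,\cT_{t^{n+1}-\tau}D^2u(\tau)\,d\tau .
\]
Since $u-\dt\,Du=\cM-\theta^{-1}J$, we obtain the consistent form
\begin{equation}\label{cform}
S\widehat f^n=\cM(t^{n+1})+\widehat h^{n+1}+\cR^n,
\end{equation}
where
\[
\cR^n=(S-\cT_{\dt})\widehat f^n+\int_{t^n}^{t^{n+1}}(\tau-t^n)\,\cT_{t^{n+1}-\tau}D^2u(\tau)\,d\tau .
\]
By \eqref{shift}, Lemma \ref{L:time} and $s\ge k+2$,
\[
\sum_{n<N_t}\|\cR^n\|_{k,q-1}\le C(\dx+\dt).
\]

Let $\psi^0=0$ and $\psi^{n+1}=Sg^n-\cM(t^{n+1})-\widehat h^{n+1}$. By \eqref{g} we have $g^n=\widehat f^n+\theta\psi^n$. Then \eqref{cform} gives $\psi^{n+1}=\theta S\psi^n+\cR^n$. Hence $\|\psi^{n}\|_{k,q-1}\le\sum_{j<n}\theta^{n-1-j}\|\cR^j\|_{k,q-1}$, and so
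\begin{equation}\label{psi}
\big[\,\|\psi^n\|_{k,q-1}\big]\le C(\dx+\dt).
\end{equation}
This proves the bound on $g^n-\widehat f^n$.

By the definition of $\psi^n$,
\[
\sigma^n-\cQ^n=\av{\phi\psi^n}+\Big(\av{\phi\widehat h^n}-\int\phi\widehat h^n\,dv\Big)+\int\phi\widehat h^n\,dv=:\sigma_1^n+\sigma_2^n+\sigma_3^n .
\]
The first term is controlled by \eqref{psi}.

For the second, note that $s-1-m=k$ and $\theta^{-1}\min(\kappa,1)\le\min(\kappa+\dt,2)$. Lemmas \ref{L:quad} and \ref{L:time} therefore give
\[
\|\sigma_2^n\|_k\le C(\dv^m+R^{d+2-q})\{\theta^{n-1}+\min(\kappa+\dt,2)\}.
\]
Since $[\theta^{n-1}]\le2$ and $[\min(\kappa+\dt,2)]\le2+T_f$, we get $[\sigma_2]_k\le C\cE_0$.

For the third, take moments in \eqref{decomp} to see that $\int\phi J(t)\,dv=e^{-t/\kappa}\int\phi\,\cT_th_0\,dv$. As $\int\phi h_0\,dv=0$, it follows that
\[
\sigma_3^n=\frac{\lambda_n}\theta\int\phi\,(\cT_{t^n}h_0-h_0)\,dv,\qquad \|\sigma_3^n\|_k\le C\dt\,\frac{n\lambda_n}\theta .
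\]
Lemma \ref{L:lambda} now gives $[\sigma_3]_k\le C\dt$.
\end{proof}

\section{{\bf Proof of the main result}}

Two lemmas verify \eqref{reg}, first away from the fluid regime and then inside it.

\begin{lemma}\label{L:large}
For any $T_f,\kappa_1>0$ there are $K$ and $L$ such that \eqref{reg} holds for all $\kappa\ge\kappa_1$.
\end{lemma}
\begin{proof}
From \eqref{mild}, \eqref{PP} and Gronwall's inequality,
\[
N_q(f(t))\le e^{C_qT_f/\kappa_1}N_q(f_0),\qquad \rho\ge c_0e^{-T_f/\kappa_1}.
\]
The second inequality in \eqref{PP} then bounds $T$ from below. So $w$ takes values in a compact convex set $K\subset\Omega$ that is the same for all $\kappa\ge\kappa_1$.

Taking moments in \eqref{mild} gives a Volterra equation for $w$. By (M1) and \eqref{comp}, its nonlinearity is locally Lipschitz on $H^s$ functions with values in $\Omega$. The contraction principle gives a local solution that is continuous in $H^s$, and it equals $w$ by uniqueness. It can be continued as long as its norm stays bounded, since its values remain in $K$. The first inequality in \eqref{comp} gives
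\[
\|w(t)\|_s\le C+\frac C{\kappa_1}\int_0^t(1+\|w(\tau)\|_s)\,d\tau ,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{L:small}
Let $T_f<T_E$, and let $K$ be the convex hull of $w^E(\bbt^d\times[0,T_f])$. There are $\kappa_1,C>0$ such that, for $0<\kappa\le\kappa_1$, the function $w$ takes values in $K_r$ on $[0,T_f]$ and
\[
\sup_{0\le t\le T_f}\|w(t)-w^E(t)\|_s\le C\kappa .
\]
\end{lemma}
\begin{proof}
Let $\cM^E=M(w^E)$. Let $g$ solve $\kappa Dg+g=\cM^E$ with $g(0)=f_0$, and put $\sigma(t)=\int\phi g\,dv-w^E(t)$. Since $\cM^E(0)=\cM(f_0)$, formula \eqref{decomp} holds with $g$ and $\cM^E$ in place of $f$ and $\cM$. We have $\int\phi h_0\,dv=0$, and \eqref{euler} states that $\int\phi\,D\cM^E\,dv=0$. Therefore
\begin{align*}
\sigma(t)={}&e^{-t/\kappa}\int\phi\,(\cT_t-\mathrm{Id})h_0\,dv\\
&-\int_0^te^{-(t-\tau)/\kappa}\int\phi\,(\cT_{t-\tau}-\mathrm{Id})D\cM^E(\tau)\,dv\,d\tau .
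\end{align*}
By \eqref{H} and Theorem \ref{T:E}, $\|h_0\|_{s+1,q}+\|D\cM^E\|_{s+1,q}\le C$. So \eqref{shift} gives $\|\sigma(t)\|_s\le C(te^{-t/\kappa}+\kappa^2)$. For $\kappa\le1$ this implies
\begin{equation}\label{sigE}
\sup_{t\le T_f}\|\sigma(t)\|_s+\frac1\kappa\int_0^{T_f}\|\sigma(t)\|_s\,dt\le C_3\kappa .
\end{equation}

Let $\zeta=w-w^E$. Subtracting the Duhamel formulas for $f$ and $g$, we get
\begin{gather*}
\zeta(t)=\sigma(t)+\frac1\kappa\int_0^te^{-(t-\tau)/\kappa}\Psi(t,\tau)\,d\tau,\\
\Psi(t,\tau)=\int\phi\,\cT_{t-\tau}\{M(w)-M(w^E)\}(\tau)\,dv .
\end{gather*}
Fix $\kappa$. By Lemma \ref{L:large}, $\Psi$ is continuous with values in $H^s$ on $0\le\tau\le t\le T_f$, and so are $\zeta$ and $\sigma$ on $[0,T_f]$. For an auxiliary time step $\dt=T_f/N_t$, define
\[
\sigma^n=\zeta(t^n)-(1-\theta)\sum_{j=1}^{n-1}\theta^{n-1-j}\Psi(t^n,t^j).
\]
With this choice, $\zeta^n=\zeta(t^n)$ is exactly the solution of \eqref{rec} in the continuous setting, with $w^n=w^E(t^n)$.

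As $\dt\to0$,
\[
\frac{(1-\theta)\theta^{n-1-j}}{\dt}-\frac1\kappa e^{-(t^n-t^j)/\kappa}\longrightarrow0
\]
uniformly in $1\le j<n\le N_t$. The sum above is thus a Riemann sum, and $\max_n\|\sigma^n-\sigma(t^n)\|_s\to0$. By \eqref{sigE}, $[\sigma]_s\le2C_3\kappa$ for all sufficiently small $\dt$.

By Theorem \ref{T:E}, the functions $w^n$ satisfy the hypotheses of Proposition \ref{P:stab} with $\ell=s$ and with $L$ independent of $\kappa$. Choose $\kappa_1=\min(1,\delta_0/(2C_3))$. For $\kappa\le\kappa_1$ and small $\dt$, the proposition shows that $w(t^n)$ takes values in $K_r$ and that $\|\zeta(t^n)\|_s\le2C_*C_3\kappa$. Letting $\dt\to0$ finishes the proof.
\end{proof}

\subsection{{\bf Proof of Theorem \ref{T:main}}}
In case (II), Lemma \ref{L:large} gives \eqref{reg} with $K$ and $L$ independent of $\kappa>\kappa_0$. In case (I), Lemmas \ref{L:large} and \ref{L:small} together give the same conclusion for all $\kappa>0$. Let $r$, $c$ and $\eta$ be those of Lemma \ref{L:M} for this $K$. Then
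\[
\cE=\cE_0+\frac{\eta}{\kappa+\dt},\qquad \eta\le C\cE_0 .
\]

Put $w^n=w(t^n)$. By \eqref{reg} and Lemma \ref{L:time}, $\|w^n\|_{k+1}\le C$ and $\|w^{n+1}-w^n\|_k\le C\dt$. Let $g^n$ and $\sigma^n$ be given by \eqref{g}. Proposition \ref{P:cons} yields $[\sigma]_k\le C\cE$. So all hypotheses of Proposition \ref{P:stab} hold with $\ell=k$ when $\varepsilon_0$ is small.

Let $e^n,\zeta^n$ be the solution of \eqref{rec}. Adding \eqref{rec} and \eqref{g}, we see that $f^n=g^n+e^n$ solves \eqref{ext}, with
\[
\av{\phi Sf^{n-1}}=w(t^n)+\zeta^n\in K_r .
\]
Hence the scheme is well defined, and
\[
\|\zeta^n\|_k+\|f^n-g^n\|_{k,q}\le C\cE .
\]
Together with Proposition \ref{P:cons}, the embedding $H^k\subset C(\bbt^d)$ and Lemma \ref{L:S}, this proves \eqref{m2}. Taking moments in \eqref{ext} gives
\[
\av{\phi f^n}-w(t^n)=\zeta^n+(1-\theta)\cQ(w(t^n)+\zeta^n),
\]
which proves \eqref{m1}. Since $\lambda_{N_t}\le6\dt/T_f$, \eqref{m3} follows from \eqref{m2}. Finally, \eqref{m4} follows from \eqref{m1} and Lemma \ref{L:small} if $\kappa\le\kappa_1$. For $\kappa>\kappa_1$ it follows from \eqref{m1} and the boundedness of $w$ and $w^E$. \qed

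\subsection{{\bf Proof of Theorem \ref{T:cons}}}
We keep $K$, $r$, $\eta$, $g^n$ and $\sigma^n$ from the preceding proof. If $\cE_0$ is small, so is $\eta$. By (M4), for $w\in K_{r/2}$ the map $w'\mapsto w-\cQ(w')$ is then a contraction of the closed ball of radius $r/4$ about $w$. Its fixed point $\Theta(w)$ is smooth in $w$, and $|\Theta-\mathrm{Id}|_{C^l(K_{r/2})}\le C_l\eta$. Since $\av{\phi M(\Theta(w))}=w$, the conservative Maxwellian exists and equals $M_*=M\circ\Theta$.

The function $M_*$ inherits (M1) and (M2), with $r/2$ in place of $r$. Differentiating $\av{\phi M_*(w)}=w$ gives (M3) with the matrix $\av{\phi\otimes\phi\,M_*(w)}$, which is uniformly positive definite by (M4) for $M$. With this matrix, the left side of (M4) vanishes for $M_*$. So Proposition \ref{P:stab} holds for $M_*$ with $\eta$ replaced by $0$.

Define $g_*^n$ and $\sigma_*^n$ by \eqref{g} with $M_*$ in place of $M$, and put $\mu^n=(M_*-M)(w(t^n))$. Each derivative of $M_*-M$ is bounded by $C\eta e^{-c|v|^2}$. Hence \eqref{comp}, \eqref{shift} and Lemma \ref{L:time} give
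\[
\|\mu^n\|_{k+1,q+1}\le C\eta,\qquad \|S\mu^n-\mu^{n+1}\|_{k,q}\le C\eta\,\dt .
\]
Let $\nu^{n+1}=S(g_*^n-g^n)-\mu^{n+1}$. Then $\nu^1=-\mu^1$, and for $n\ge1$,
\[
g_*^n-g^n=\mu^n+\theta\nu^n,\qquad \nu^{n+1}=\theta S\nu^n+S\mu^n-\mu^{n+1}.
\]
It follows that
\[
\|\nu^n\|_{k,q}\le C\eta\{\theta^{n-1}+\min(\kappa+\dt,T_f)\}.
\]
Thus $\|g_*^n-g^n\|_{k,q}\le C\eta$ and $[\av{\phi\nu}]_k\le C\eta$. Since $\av{\phi\mu^n}=-\cQ^n$, we have
\[
\sigma_*^n=(\sigma^n-\cQ^n)+\av{\phi\nu^n}.
\]
Proposition \ref{P:cons} therefore gives $[\sigma_*]_k\le C\cE_0$. The proof of Theorem \ref{T:main} now applies with $M_*$, $g_*^n$, $\sigma_*^n$ and $\cE_0$ in place of $M$, $g^n$, $\sigma^n$ and $\cE$. \qed

\end{document}
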